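# On the Approximation of Matrices of Logarithms of Algebraic Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waldschmidt bounded from below the distance from a matrix of logarithms of algebraic numbers to the matrices of small rank, under a strong linear independence condition. We remove this condition, and we lower the exponent of the height of the approximations from $\theta$ to $\min\{1,\theta\}$. Both improvements follow from one inequality on singular values, valid for every matrix of logarithms.

## §1. Known Measures of Simultaneous Approximation

Mahler [7] showed in 1953 that the logarithm of a large integer $a$ stays at distance at least $a^{-40\log\log a}$ from the integers. Starting from this result, Waldschmidt [16] conjectured sharp measures for the approximation of logarithms of algebraic numbers by algebraic numbers. He proved partial results by arranging these numbers in matrices.

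We keep his setting. Let $K\subset\mathbb C$ be a number field of degree $D$, and let $\mathrm h$ be the absolute logarithmic height. Let $\mathsf L=(\lambda_{ij})$ and $\mathsf B=(\beta_{ij})$ be $m\times n$ matrices with $\alpha_{ij}=e^{\lambda_{ij}}\in K^\times$ and $\beta_{ij}\in K$. The real numbers $h_1,h_2$ satisfy, for all $i,j$,
$$h_1\ge \mathrm h(\alpha_{ij}),\qquad h_1\ge|\lambda_{ij}|/D,\qquad h_1\ge 1/D,\tag{1}$$
$$h_2\ge \mathrm h(\beta_{ij}),\qquad h_2\ge\log(Dh_1),\qquad h_2\ge\log D,\qquad h_2\ge1.\tag{2}$$
For a matrix, $\|\cdot\|$ is the operator norm, which is at most the sum of the moduli of the entries. Unless otherwise stated, the constants $c,c',c_0,\dots$ and those implied by $O$ and $\ll$ depend only on $m$ and $n$.

The estimate $\|\mathsf L-\mathsf B\|\ge e^{-c\Phi}$ is known in the following cases.

- For $m=n=1$ and $\mathsf L\neq0$, Nesterenko and Waldschmidt [9] obtain
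$$\Phi=D^3h_1h_2\log(eD).\tag{3}$$

- For a column of $m$ logarithms, linearly independent over $\mathbb Q$, Roy and Waldschmidt [13, Th. 8.1] obtain, under a weaker form of (2),
$$\Phi=D^{2+1/m}h_1h_2\bigl(\log(eD^2h_1h_2)\bigr)^{1/m}.\tag{4}$$

- Say that $\mathsf L$ satisfies the *linear independence condition* if $\sum t_is_j\lambda_{ij}\ne0$ for all nonzero $t\in\mathbb Z^m$ and $s\in\mathbb Z^n$. Assume this, let $\mathsf B$ have rank at most $r$, and put $\theta=r(m+n)/mn$. The main theorem of [16] gives
$$\Phi=\begin{cases}Dh_1(Dh_2)^\theta&\text{if }Dh_1\ge(Dh_2)^{1-\theta},\\ (Dh_1)^{1/(1-\theta)}&\text{otherwise.}\end{cases}\tag{5}$$
For $\theta<1$, the second value also applies to the distance from $\mathsf L$ to any complex matrix of rank at most $r$ [16, Th. 2]. Variants with separate heights and with an extra parameter $E$ are in [17, Chap. 14].

- For a *fixed* $\mathsf L$ of rank $r$ and $D\ge2$, under a much weaker independence hypothesis and with $c$ depending on $\mathsf L$, Theorem 10.1 of [13] gives
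$$\Phi=D^{1+\theta}(h_2/\log D)^{1+\theta},\quad\text{and}\quad \Phi=D^{1+\theta}(h_2/\log D)^{\theta}\ \text{ if $\mathsf L$ is real.}\tag{6}$$

**Remark 1.** The linear independence condition excludes every matrix with a zero entry, in particular every skew-symmetric matrix. The difficulty in weakening it comes from the periods of the exponential function: a zero estimate sees $\mathsf L$ only modulo $2\pi i$. Waldschmidt [16, §2, Remark 2] asks for the second estimate in (6) in the complex case.

**Remark 2.** The recent results of Roth type [10], [6], [4] deal with fixed logarithms and rational approximations. Here we seek effective bounds which are uniform in $D$, $h_1$ and $h_2$.

## §2. Estimates Without an Independence Condition

**Definition.** A *zero block* of $\mathsf L$ is a pair of subgroups $A\subset\mathbb Z^m$, $B\subset\mathbb Z^n$ such that $\sum t_is_j\lambda_{ij}=0$ for all $t\in A$, $s\in B$. Put
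$$f=f(\mathsf L)=\max_{0\le p\le1}\ \min_{(A,B)}\ \bigl\{p(m-\operatorname{rk}A)+(1-p)(n-\operatorname{rk}B)\bigr\},$$
where $(A,B)$ runs over the zero blocks. We call $\mathsf L$ *semistable* if every zero block satisfies $\operatorname{rk}A/m+\operatorname{rk}B/n\le1$.

For given $m,n$ the number $f$ takes finitely many values. The trivial blocks give $f\le mn/(m+n)$, and the choice $p=n/(m+n)$ shows that equality holds for semistable matrices. These include all matrices satisfying the linear independence condition.

The choice $p=1/2$ shows that $2f$ is at least the structural rank of $\mathsf L$, that is, the rank obtained when a $\mathbb Q$-basis of the span of its entries is replaced by indeterminates. In particular $f\ge1/2$ if $\mathsf L\ne0$.

**Theorem 1.** *Assume (1), (2) and $\mathsf L\ne0$. Let $1\le r\le\min\{m,n\}$, suppose that $\mathsf B$ or $\mathsf L$ has rank at most $r$, and put $\theta=r/f$. Let $E\ge e$ satisfy $E|\lambda_{ij}|\le eDh_1$ for all $i,j$ and $\log E\le Dh_2$. Then*
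$$\|\mathsf L-\mathsf B\|\ge\exp\{-c(Dh_2+\Psi)\},$$
*where*
$$\Psi=\begin{cases}Dh_1\Bigl(\dfrac{Dh_2}{\log E}\Bigr)^{\theta}&\text{if }\theta\le1,\\[3mm] Dh_1\,\dfrac{Dh_2}{\log E}\Bigl(1+\dfrac{D\log(eD)}{\log E}\Bigr)^{\theta-1}&\text{if }\theta\ge1.\end{cases}$$

**Remark 1.** The value $E=e$ is always allowed, so the first case of (5) holds for all semistable matrices. For $\theta>1$ it improves to
$$\Phi=D^{1+\theta}h_1h_2(\log eD)^{\theta-1}.$$
For instance, let $(m,n,r)=(3,5,2)$. The exponents of $(D,h_2)$ are $(31/15,16/15)$ in (5), and $(11/5,1)$ in (4) applied to a row. Here they are $(31/15,1)$.

**Remark 2.** Let $\mathsf L$ be fixed and semistable, of rank $r$. Then $\theta\ge1$ by Theorem 2(a) below. Choosing a constant $h_1\ge\max|\lambda_{ij}|$ and $E=eD$ gives
$$\Phi=D^{1+\theta}h_2/\log(eD).$$
This answers the question recalled in §1 for all semistable complex matrices. When $\theta>1$ it also improves the real case of (6).

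**Corollary.** *Let $\lambda_1,\dots,\lambda_m$ be linearly independent over $\mathbb Q$, and let the columns $(\lambda_i)$ and $(\beta_i)$ satisfy (1) and (2). Then*
$$\sum_i|\lambda_i-\beta_i|\ge\exp\{-cD^{2+1/m}h_1h_2(\log eD)^{1/m}\}.$$
*If $(\beta_1,\dots,\beta_m)$ is a zero of a nonzero quadratic form $\mathcal Q$ with rational coefficients, then*
$$\sum_i|\lambda_i-\beta_i|\ge\exp\{-c(\mathcal Q)D^2h_1h_2\}.$$

The next statement concerns approximation by complex matrices. We write $\sigma_1\ge\sigma_2\ge\cdots$ for singular values, completed by zeros.

**Theorem 2.** *Assume (1). In (a) and (c), let $r$ be an integer with $0\le r<f$, let $\mathsf M$ be a complex $m\times n$ matrix of rank at most $r$, and put $\kappa=f/(f-r)$.*

*(a) We have $\|\mathsf L-\mathsf M\|\ge\exp\{-c((Dh_1)^\kappa+D\log(eD))\}$.*

*(b) Put $\omega_j=\max\{1,\log(Dh_1/\sigma_j(\mathsf L))\}$. For every integer $q$ with $1\le q\le f$,*
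$$(\omega_1\cdots\omega_q)^{1/q}\le cD\bigl(h_1+\log(eD)\bigr).$$

*(c) Assume also (2), and put $\kappa'=(\min\{m,n\}-f)/(f-r)$. Then*
$$\|\mathsf L-\mathsf B-\mathsf M\|\ge\exp\bigl\{-c\,Dh_2\,(Dh_1)^\kappa\bigl(D\log(eD^2h_1)\bigr)^{\kappa'}\bigr\}.$$

**Remark 3.** Part (a) is a quantitative form, with no hypothesis on $\mathsf L$, of the fact that the rank of $\mathsf L$ is at least half its structural rank (Waldschmidt [15], Masser [8], Roy [12]). The linear dependence on $h_1$ in (b) is best possible, as the scalar matrix $\log(1+1/N)\,\mathsf I$ shows.

**Remark 4.** Some term depending on $D$ alone is needed in (a): take $\mathsf L=(2\pi i/N)\mathsf I$ and $\mathsf M=0$. Under the hypotheses of [16, Th. 2] it can be dropped. In that case $k=\max\{m,n\}\ge3$, and $k-1$ of the $\alpha_{ij}$ are multiplicatively independent, so $h_1\gg_\epsilon D^{-1/(k-1)-\epsilon}$ by [1]. Since $1/\kappa\le1-2/k<1-1/(k-1)$, we get $(Dh_1)^\kappa\gg D\log(eD)$. Thus both theorems of [16] are contained in Theorems 1 and 2.

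All these statements come from one inequality. From now on put
$$H=Dh_1,\qquad Y=Dh_2,$$
and let $r_{\mathsf M}(w)$ be the number of singular values of a matrix $\mathsf M$ which are at least $He^{-w}$.

**Theorem 3.** *Assume (1) and (2). For all real $W,U$ with $D\le W\le Y\le U$,*
$$f\cdot\min\Bigl\{\log\frac{UW}{HY},\ \frac WD\Bigr\}\le\int_1^Wr_{\mathsf L}(w)\frac{dw}w+\int_Y^Ur_{\mathsf L-\mathsf B}(w)\frac{dw}w+c.\tag{7}$$

**Remark 5.** Under the linear independence condition with $\theta\le1$, we do not lower the exponents in (5). Nor do we settle Mahler's problem or the conjectures of [16].

One would like a bound as in Theorem 2(a) for every $r$ below the structural rank. We do not reach this range, which contains the four exponentials conjecture. A proof of Schanuel's conjecture has been announced (see the report in [18, §9]). We have not examined it and do not use it. The statement of that conjecture gives the nonvanishing of these distances, but no explicit bound.

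## §3. Proofs

We first deduce the other statements from Theorem 3.

The proof of Theorem 3 uses Laurent's interpolation determinants [5], polynomials of Fel'dman type as in [9], and Philippon's zero estimate [11]. Reduction along obstructing subgroups is familiar in the qualitative theory [12], [14]. Our induction counts lattice points in place of ranks, so it needs no bound for the heights of these subgroups. It compensates the loss caused by a block of periods with the singular values of that block.

We use two standard facts. The distance from a matrix to those of rank at most $r$ is $\sigma_{r+1}$. Composition with a map of norm $x$ multiplies each singular value by at most $x$.

### 3.1. Proof of Theorem 1 and of the Corollary

Let $c'$ be large and put $W_0=c'D\log(eD)+\log E$. After multiplying $h_2$ by a constant we have $Y\ge W_0$. Suppose $\|\mathsf L-\mathsf B\|<e^{-U}$ with $U\ge Y$.

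For $w\le U$ we then have $r_{\mathsf L-\mathsf B}(w)=0$ and $r_{\mathsf L}(w)\le r$. Since $\|\mathsf L\|\ll H/E$, we also have $r_{\mathsf L}(w)=0$ for $w\le\log E-O(1)$. Hence, for $W_0\le W\le Y$, the right side of (7) is at most $r\log(W/\log E)+O(1)$.

This is less than $fW/D$ if $c'$ is large. Therefore (7) gives
$$U\ll\frac{HY}{W}\Bigl(\frac W{\log E}\Bigr)^\theta.$$
Take $W=Y$ if $\theta\le1$, and $W=W_0$ otherwise. We obtain $U\ll\Psi$, which proves Theorem 1.

The first part of the Corollary is the case $n=r=1$, $f=m/(m+1)$, $E=e$.

For the second part we use the Clifford algebra of $\mathcal Q$, as in [14]. We may assume that $\mathcal Q$ has integer coefficients. Left multiplication by a vector $x$ is given by a square matrix $\mathsf C(x)$ of size $2^m$. Its entries are integer linear forms in $x$, and $\mathsf C(x)^2=\mathcal Q(x)\mathsf I$.

Since the $\lambda_i$ are linearly independent, a zero block of $\mathsf C(\lambda)$ is a zero block of every $\mathsf C(x)$. Some $\mathsf C(x)$ is invertible, so $\mathsf C(\lambda)$ is semistable and $f=2^{m-1}$. On the other hand $\mathsf C(\beta)^2=0$, so $\mathsf C(\beta)$ has rank at most $2^{m-1}$. Apply Theorem 1 with $\theta=1$ and $E=e$, after multiplying $h_1,h_2$ by constants depending on $\mathcal Q$. ∎

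### 3.2. Proof of Theorem 2

For (a) and (b), take $\mathsf B=0$, $h_2=c'\log(eDH)$ and $W=Y$. Since $D\log H\le D\log D+H$, we have $Y\ll H+D\log(eD)$. For $U\ge Y$, inequality (7) reads
$$f\min\{\log(U/H),h_2\}\le\int_1^Ur_{\mathsf L}(w)\frac{dw}w+c.\tag{8}$$

(a) Let $U=c''H^\kappa+Y$. If $\|\mathsf L-\mathsf M\|<e^{-U}$, the right side of (8) is at most $r\log U+c$. This is less than $f\log(U/H)$ when $c''$ is large. It is also less than $fh_2$ when $c'$ is large in terms of $c''$. This contradicts (8).

(b) Part (a) with $r=q-1$ gives $\log\omega_q\ll\log(eDH)$. Choose $c'$ so that $q\log\omega_q+c<fh_2$. If $\omega_q\le\max\{Y,H\}$ there is nothing to prove. Otherwise (8) with $U=\omega_q$ gives
$$q\log(U/H)\le\sum_{j\le q}\log(U/\omega_j)+c,$$
that is, $\omega_1\cdots\omega_q\ll H^q$.

(c) Put $W=c'D\log(eDH)$ and multiply $h_2$ by $3c'$, so that $Y\ge W$. Let $U=c''YH^\kappa W^{\kappa'}$. If $\|\mathsf L-\mathsf B-\mathsf M\|<e^{-U}$, the right side of (7) is at most
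$$\min\{m,n\}\log W+r\log(U/Y)+c=f\log\frac{UW}{HY}-(f-r)\log c''+c.$$
Choose $c''$ with $(f-r)\log c''>c$. Then choose $c'$ so that the displayed quantity is less than $fW/D$. This contradicts (7). ∎

### 3.3. Auxiliary results

We first fix the parameters for the proof of Theorem 3. Let
$$Z=\min\{UW/(HY),\,e^{W/D}\}.$$
We may assume $Z>1$. Replace $U$ by $\max\{Y,ZHY/W\}$. This does not increase the right side of (7), and it remains to bound that side from below by $f\log Z$, with $Z$ unchanged.

Choose $p$ attaining the maximum in the definition of $f$, and put $T=Z^p$, $S=Z^{1-p}$. Since $U\le YZH$, conditions (2) give
$$T,S\ge1,\qquad HTS\le UW/Y,\qquad \log(TS)\le W/D\le h_2,\qquad\log U\le4h_2.\tag{9}$$
These conditions are preserved when we transpose the matrices and exchange $T$ and $S$. Put
$$\delta=\log(c_0U/Y),$$
where the constant $c_0\ge1$ will be fixed at the end of §3.4.

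For a subgroup $A\subset\mathbb Z^m$, let $A[T]$ be the set of its elements of sup norm at most $T$, and put $|A|=\log\#A[T]$. The *core* of $A$ is the subgroup generated by $A[T]$. It has the same value of $|\cdot|$ as $A$. We call $A$ *short* if it equals its core. For subgroups of $\mathbb Z^n$ we use the same words and notation, with $S$ in place of $T$.

Let $\Lambda$ be a lattice of bounded rank $d$, and let $\mathcal K$ be a symmetric convex body in its span, with successive minima $\tau_1,\dots,\tau_d$. We use the following classical estimates (see [3] for the second).

- For $x\ge1$, a translate of $x\mathcal K$ contains $\ll x^d\,\#(\Lambda\cap\mathcal K)$ points of $\Lambda$.
- $\#(\Lambda\cap\mathcal K)\ll\prod_i\max\{1,1/\tau_i\}$.
- $\#(\Lambda\cap\mathcal K)\gg\operatorname{vol}\mathcal K/\operatorname{covol}\Lambda$.

**Lemma 1.** *Let $P\subset\mathbb Z^m$ be short. Let $V$ be a subspace of codimension $d$ of its real span $P_{\mathbb R}$, spanned by elements of $P$. There are $e_1,\dots,e_d\in P$, independent modulo $V$, and real numbers $T_i\ge1$, such that each $T_ie_i$ is within $T$ of $V$ in sup norm and*
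$$T_1\cdots T_d\gg e^{|P|-|P\cap V|}.$$
*Suppose that $V$ is spanned by elements of $P[T]$. Then one can take the $e_i$ of norm $\ll T$, and $T_i\ll T^m$. Moreover, for every subgroup $\Xi\subset\mathbb Z^d$, the group $A=(P\cap V)+\{\sum\xi_ie_i:\xi\in\Xi\}$ satisfies*
$$\#\{\xi\in\Xi:|\xi_i|\le T_i\text{ for all }i\}\ll e^{|A|-|P\cap V|}.\tag{10}$$

*Proof.* Project $P$ and $[-T,T]^m\cap P_{\mathbb R}$ to $P_{\mathbb R}/V$. Since $P$ is short, the successive minima of the resulting body are at most $1$. Call them $1/T_i$, and let the $e_i$ lift vectors attaining them. The image of $P[T]$ has $\ll\prod T_i$ elements, and each fibre has $\ll e^{|P\cap V|}$ elements. This proves the first part.

Under the additional hypothesis, every point of $V$ is within $mT$ of $P\cap V$. So we may reduce the $e_i$ to norm $\ll T$. Likewise, for each $\xi$ counted in (10), the vector $\sum\xi_ie_i$ has a representative modulo $P\cap V$ of norm at most $2mT$.

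Adding the elements of $(P\cap V)[T]$ to these representatives gives distinct points of $A[(2m+1)T]$. This set has $\ll e^{|A|}$ elements, whence (10). The case $\Xi=\mathbb Z^d$ gives $T_i\ll T^m$. ∎

Let $\lambda$, $\beta$ and $\mu=\lambda-\beta$ be the bilinear forms on $\mathbb C^m\times\mathbb C^n$ with matrices $\mathsf L$, $\mathsf B$ and $\mathsf L-\mathsf B$. We have $\|\lambda\|\ll H$ and $\|\beta\|\ll e^Y$.

We write $\lambda_{AB}$, $\beta_{AB}$, $\mu_{AB}$ for the restrictions to the complex spans of $A$ and $B$. Singular values of a form $\varphi$ are computed in orthonormal bases. Put
$$I(\varphi)=\int_1^Wr_\varphi(w)\frac{dw}w,\qquad J(\varphi)=\int_Y^Ur_\varphi(w)\frac{dw}w,\qquad\mathcal I(P,Q)=I(\lambda_{PQ})+J(\mu_{PQ}).$$

**Lemma 2.** *Let $A_0\subset A\subset P\subset\mathbb Z^m$ and $B_0\subset B\subset Q\subset\mathbb Z^n$ be subgroups with $\lambda(A_0,B)=\lambda(A,B_0)=0$. Then*
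$$\mathcal I(A_0,Q)+\mathcal I(P,B_0)+I(\lambda_{AB})+J(\lambda_{AB})\le\mathcal I(P,Q)+\delta\operatorname{rk}\beta_{AB}+O(1).$$

*Proof.* We start with a general observation. Let $1\le a\le b$, and let $\varphi$ be a bilinear form on spaces of bounded dimension with $\|\varphi\|\le He^{O(a)}$. Let $u_i,u_i'$ $(1\le i\le3)$ be linear maps of norm $O(1)$ into these spaces. Put $\varphi_{ij}=\varphi(u_i\,\cdot,u'_j\,\cdot)$, and assume $\varphi_{ij}=0$ for $i<j$.

Fix $w\ge a$ and let $k=\sum_ir_{\varphi_{ii}}(w)$. If $k\ge1$, singular vectors of the $\varphi_{ii}$ yield a block triangular $k\times k$ matrix whose determinant has modulus at least $(He^{-w})^k$. This modulus is also $\ll\sigma_1(\varphi)^{k-1}\sigma_k(\varphi)$. Hence $r_\varphi(cw)\ge k$ for some constant $c\ge1$. Integration gives
$$\sum_{i=1}^3\int_a^br_{\varphi_{ii}}(w)\frac{dw}w\le\int_a^br_\varphi(w)\frac{dw}w+O(1).$$

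We apply this twice. The sources of $u_1,u_2,u_3$ are the spans of $A_0,A,P$, and those of $u'_1,u'_2,u'_3$ are the spans of $Q,B,B_0$. First take $\varphi=\lambda_{PQ}$, the inclusion maps, and $[a,b]=[1,W]$. We get
$$I(\lambda_{A_0Q})+I(\lambda_{AB})+I(\lambda_{PB_0})\le I(\lambda_{PQ})+O(1).$$

Next take $\varphi=\mu_{PQ}\oplus\beta_{AB}$, $[a,b]=[Y,U]$, and
$$u_1(t)=u_2(t)=(t,t),\quad u_3(t)=(t,0),\qquad u'_1(s)=(s,0),\quad u'_2(s)=u'_3(s)=(s,s).$$
As $\mu+\beta=\lambda$, the forms $\varphi_{ij}$ with $i<j$ vanish. We get
$$J(\mu_{A_0Q})+J(\lambda_{AB})+J(\mu_{PB_0})\le J(\mu_{PQ})+J(\beta_{AB})+O(1).$$
Add the two inequalities and use $J(\beta_{AB})\le\delta\operatorname{rk}\beta_{AB}$. ∎

A *period block* is a pair of subgroups $(A,B)$ with $\lambda(A,B)\subset2\pi i\mathbb Z$. Every zero block is a period block.

**Lemma 3.** *Let $(A,B)$ be a period block with $A$ and $B$ short. Let $A_0$ and $B_0$ be the cores of $\{t\in A:\lambda(t,B)=0\}$ and $\{s\in B:\lambda(A,s)=0\}$. Then*
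$$|A|-|A_0|+|B|-|B_0|\le I(\lambda_{AB})+J(\lambda_{AB})+O(1).$$

*Proof.* Let $k$ be the rank of $\lambda_{AB}$, and write its nonzero singular values as $He^{-\eta_j}$. Then $\eta_j\ge-O(1)$.

Both kernels of $\lambda_{AB}$ are defined over $\mathbb Q$. Apply the first part of Lemma 1 to each of them, obtaining $e_i\in A$, $T_i$ and $e'_j\in B$, $S_j$ for $1\le i,j\le k$. The determinant of $(\lambda(e_i,e'_j))$ is a nonzero integer multiple of $(2\pi i)^k$. Modulo the kernels, the vectors $T_ie_i$ and $S_je'_j$ have norms at most $T$ and $S$. Therefore
$$e^{|A|-|A_0|+|B|-|B_0|}\ll\bigl|\det\lambda(T_ie_i,S_je'_j)\bigr|\ll\prod_{j=1}^kHTSe^{-\eta_j}\le\prod_{j=1}^k\frac{UW}Ye^{-\eta_j}.$$

The $j$-th singular value contributes to $I+J$ the measure, for $dw/w$, of the part of $[1,W]\cup[Y,U]$ above $\eta_j$. This measure is at least
$$\log(UW/Y)-\log\max\{1,\eta_j\}\ge\log(UW/Y)-\eta_j-O(1).$$
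The lemma follows. ∎

Finally we state the zero estimate in the form we need.

**Lemma 4.** *Let $G=\mathbb G_a^{d'}\times\mathbb G_m^d$ have coordinates $(x,y)$ and dimension $d_G\ge1$. Let $\Sigma\subset G(\mathbb C)$ be a finite set containing the identity, let $\mathcal W$ be a subspace of $\operatorname{Lie}G$, and let $S_0,D_0,\dots,D_d$ be positive integers. Suppose that a nonzero polynomial, of total degree at most $D_0$ in $x$ and degree at most $D_i$ in $y_i$, vanishes at all sums of $d_G$ elements of $\Sigma$, together with its derivatives along $\mathcal W$ of order at most $d_GS_0$.*

*Then there is a connected algebraic subgroup $G^*\ne G$, defined by a space $F\subset\mathbb C^{d'}$ of linear forms in $x$ and a group $\Xi\subset\mathbb Z^d$ of characters in $y$, such that*
$$S_0^{\,q}\,\#\bigl((\Sigma+G^*)/G^*\bigr)\ll D_0^{\dim F}\,\#\{\xi\in\Xi:|\xi_i|\le D_i\text{ for all }i\}.$$
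*Here $q$ is the codimension of $\mathcal W\cap\operatorname{Lie}G^*$ in $\mathcal W$, and the implied constant depends only on $d_G$.*

*Proof.* Philippon's theorem [11, Th. 2.1] (see also [17, Chap. 8]) gives this inequality with the right side replaced by the quotient $\mathcal H(G;\underline D)/\mathcal H(G^*;\underline D)$ of multihomogeneous degrees.

Let $\Xi_{\mathcal J}$ denote the maximal minors of a basis of $\Xi$. By the formula for the degrees of a subtorus [2], [17, Chap. 5], this quotient is, up to bounded factors,
$$D_0^{\dim F}\Big/\sum_{\mathcal J}|\Xi_{\mathcal J}|\prod_{i\in\mathcal J}D_i^{-1}.$$
The sum is comparable with the covolume of $\Xi$ after division of the $i$-th coordinate by $D_i$. The third counting estimate above completes the proof. ∎

### 3.4. The transcendence argument

Let $P\subset\mathbb Z^m$ and $Q\subset\mathbb Z^n$ be short. For subgroups $A\subset P$, $B\subset Q$, define
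$$\operatorname{cost}(A,B)=|P|-|A|+|Q|-|B|+\delta\operatorname{rk}\beta_{AB}.$$
Replacing $A$ and $B$ by their cores does not increase the cost.

**Proposition.** *For suitable constants $c_0,c_1\ge1$ the following holds. Let $V$ be a real subspace spanned by elements of $P[T]$, and put $A^*=P\cap V$. Assume*
$$\lambda(A^*,Q)=0\qquad\text{and}\qquad\operatorname{cost}(A^*,Q)\ge\mathcal I(P,Q)+c_1.$$
*Then there is a period block $(A,B)$, with $A\subset P$ and $B\subset Q$, such that $\operatorname{cost}(A,B)<\operatorname{cost}(A^*,Q)$.*

*Proof.* In Steps 1–3 the implied constants may depend on $c_0$, but not on $c_1$. In Step 4 they depend on neither.

**Step 1. The matrix.** Take $e_1,\dots,e_d$ and $T_1,\dots,T_d$ from Lemma 1. Let $k=\operatorname{rk}\beta_{A^*Q}$ and $d'=d+k$. The cost of $(A^*,Q)$ is positive, so $d'\ge1$. Choose $e_{d+1},\dots,e_{d'}\in A^*[T]$ such that the corresponding linear forms $\beta(e_i,\cdot)$ on $Q$ span all the forms $\beta(t,\cdot)$ with $t\in A^*$.

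Let $G=\mathbb G_a^{d'}\times\mathbb G_m^d$. Define a homomorphism $\gamma:Q\to G(K)$, $\gamma(s)=(x(s),y(s))$, by
$$x_i(s)=\beta(e_i,s)\quad(i\le d'),\qquad y_i(s)=e^{\lambda(e_i,s)}\quad(i\le d).$$
Let $\mathcal W$ be spanned by the derivations $\partial_i=\partial/\partial x_i+y_i\,\partial/\partial y_i$ for $i\le d$. Put
$$g=Y/W,\qquad D_0=\lceil U/Y\rceil,\qquad D_i=\lceil gT_i\rceil,\qquad S_0=\lceil c_0^2U/W\rceil,\qquad R=\lceil h_2\rceil.$$
We have $1\le g\le R$. By (9) and Lemma 1,
$$\log(2+D_i/R)\ll W/D\quad(1\le i\le d),\qquad\log D_0\ll h_2.\tag{11}$$

Let $N$ be the number of monomials $x^\tau y^\ell$ with $|\tau|\le D_0$ and $0\le\ell_i\le D_i$. Then
$$\log N\ll h_2,\qquad N\gg(U/Y)^{d+k}g^d\prod_iT_i\gg(U/W)^de^{\operatorname{cost}(A^*,Q)}.\tag{12}$$

For an integer $\nu=aR+b\ge0$ with $0\le b<R$, put $\Delta_\nu(z)=\binom zR^a\binom zb$. This polynomial has degree $\nu$. Its coefficients are bounded in modulus by those of
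$$e^{\nu+R}(1+z/R)^\nu.\tag{13}$$
Let $M=\operatorname{lcm}(1,\dots,R)$, so that $\log M\ll h_2$. Then $M^j\Delta_\nu^{(j)}$ takes integer values on $\mathbb Z$. Indeed, the $j$-th derivative of $\binom zb$ is the coefficient of $X^b$ in $(1+X)^z(\log(1+X))^j$, and Leibniz's rule handles products.

For $\nu\in\mathbb N^d$ put $\Delta_\nu(z)=\prod_i\Delta_{\nu_i}(z_i)$. Consider the matrix with columns indexed by the $N$ monomials, rows indexed by the pairs $(\nu,s)$ with $|\nu|\le d_GS_0$ and $s\in Q[d_GS]$, and entries
$$\bigl(\Delta_\nu(\partial)\,x^\tau y^\ell\bigr)(\gamma(s))=\sum_{j}\binom\tau j\Delta_\nu^{(j)}(\ell)\,x(s)^{\tau-j}y(s)^\ell.\tag{14}$$
Here $j\le\tau$ runs over $\mathbb N^d\times\{0\}^k$. We claim that this matrix has rank less than $N$. Suppose instead that it has a nonzero $N\times N$ minor $\mathcal D$.

**Step 2. Lower bound for $\mathcal D$.** Multiply every entry by $M^{D_0}$. The coefficients of the monomials $x(s)^{\tau-j}y(s)^\ell$ in (14) become integers. By (11) and (13), the sum of their moduli is at most
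$$\exp O(D_0h_2+S_0W/D)=\exp O(U/D).$$

Let $v$ be a place of $K$, of local degree $n_v$. The real bilinear form $\sum_{a,b} t_as_b\log|\alpha_{ab}|_v$ vanishes on $A^*\times Q$, hence on $V\times Q$. Since $\sum\ell_ie_i$ is within $O(gT)$ of $V$, we have, uniformly in $s$ and $\ell$,
$$\bigl|\log|y(s)^\ell|_v\bigr|\ll gTS\sum_{a,b}\bigl|\log|\alpha_{ab}|_v\bigr|.$$
The sum of the right sides, with weights $n_v$, is $\ll gTSH\le U$.

Each $x_i(s)$ is a combination of the $\beta_{ab}$ with integer coefficients $\ll TS$. Thus
$$D_0\sum_vn_v\log\max_{i,s}\{1,|x_i(s)|_v\}\ll D_0D\bigl(h_2+\log(2TS)\bigr)\ll U.$$
Finally $D\log N!\ll NU$. The product formula now gives
$$\log|\mathcal D|\ge-O(NU).\tag{15}$$

**Step 3. Upper bound for $\mathcal D$.** Substitute $y_i=e^{z_i}$ and $x_i=z_i+u_i$ for $i\le d$, and $x_i=u_i$ for $i>d$. The monomials become entire functions of $(z,u)$, and $\partial_i$ becomes $\partial/\partial z_i$. The point $\gamma(s)$ is the image of the point with $z_i=\lambda(e_i,s)$ and $u_i=-\mu(e_i,s)$.

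Introduce the coordinates
$$\zeta_i=\frac{D_iz_i}U\quad(i\le d),\qquad\zeta'_i=\frac{u_i}{e^{2Y}HTS}\quad(i\le d').$$
Denote by $(\zeta(s),\zeta'(s))$ the coordinates of the point attached to $s$. On a polydisc of radius $O(1)$ about the origin, our $N$ functions are bounded by $e^{O(U)}$.

Let $\Omega$ be the union, for $s\in Q[d_GS]$, of the sets
$$\bigl\{(\zeta,\zeta'):\ |\zeta_i-\zeta_i(s)|\le e^{-W}\text{ for all }i,\ \ \zeta'=\zeta'(s)\bigr\}.$$
By Cauchy's inequalities on these sets, a derivative of order $j\ll U$ in $z_i$ costs a factor at most $j!\,(e^WD_i/U)^j\le(ce^WD_i)^j$. By (11) and (13), each row of our matrix is therefore given by a linear functional on entire functions $\phi$ which is bounded by
$$e^{O(S_0W+R)}\sup_\Omega|\phi|=e^{O(U)}\sup_\Omega|\phi|.$$

Write $\sigma_j(\lambda_{PQ})=He^{-\eta_j}$ and $\sigma_j(\mu_{PQ})=He^{-\eta'_j}$, allowing infinite exponents. Then $\eta_j\ge-O(1)$ and $\eta'_j\ge-Y-O(1)$. Put
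$$w_j=\min\{W,\max\{1,\eta_j\}\}\quad(j\le d),\qquad w_{d+j}=\min\{U,\max\{Y,\eta'_j\}\}\quad(j\le d').$$
By the definition of $\mathcal I$,
$$\Pi:=\prod_{j=1}^{d_G}\frac U{w_j}\le(U/W)^de^{\mathcal I(P,Q)}.\tag{16}$$

Modulo $V$, the vector $D_ie_i/U$ has norm $\ll gT/U\le1/(HS)$. So the linear map $s\mapsto\zeta(s)$ on the span of $Q$ has singular values $\ll e^{-\eta_j}/S$. Since the $e_i$ have norm $\ll T$, the map $s\mapsto\zeta'(s)$ has singular values $\ll e^{-2Y-\eta'_j}/S$.

Now make unitary changes of the coordinates $\zeta$ and $\zeta'$, followed by a bounded dilation. Then $\Omega$ lies in the polydisc of radii $e^{-w_1},\dots,e^{-w_{d_G}}$, and the Taylor coefficients of our functions are at most $e^{O(U)}$.

Expand the functions in Taylor series and apply the Cauchy–Binet formula. We obtain
$$|\mathcal D|\le e^{O(NU)}\sum\exp\Bigl(-\sum_{l=1}^N\langle w,a^{(l)}\rangle\Bigr),$$
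where the outer sum is over the sets of $N$ distinct exponents $a^{(l)}\in\mathbb N^{d_G}$.

Let $c_2\ge1$. At most $(2c_2)^{d_G}\Pi$ exponents satisfy $\langle w,a\rangle\le c_2U$. By (12) and (16), this number is at most $N/2$ when $c_1$ is large in terms of $c_0$ and $c_2$. Then every inner sum is at least $c_2NU/2$. Since all $w_j\ge1$,
$$|\mathcal D|\le e^{O(NU)-c_2NU/4}\Bigl(\sum_{a\in\mathbb N^{d_G}}e^{-|a|/2}\Bigr)^N.$$
For large $c_2$ this contradicts (15). The claim of Step 1 follows.

**Step 4. The period block.** The $\Delta_\nu$ with $|\nu|\le d_GS_0$ span the polynomials of degree at most $d_GS_0$. By the claim, Lemma 4 applies with $\Sigma=\gamma(Q[S])$. Let $G^*,F,\Xi,q$ be as in its conclusion, and put
$$A=A^*+\Bigl\{\sum_{i\le d}\xi_ie_i:\xi\in\Xi\Bigr\},\qquad B=\{s\in Q:\gamma(s)\in G^*\}.$$
For $\xi\in\Xi$ and $s\in B$ we have $y(s)^\xi=1$, so $(A,B)$ is a period block. The set $\Sigma$ meets $\gg e^{|Q|-|B|}$ classes modulo $G^*$.

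Let $\mathrm{pr}:\mathbb C^{d'}\to\mathbb C^d$ be the projection on the first $d$ coordinates. Then $q=\dim(\mathrm{pr}\,F+\Xi_{\mathbb C})\ge\operatorname{rk}\Xi$. As $G^*\ne G$, it follows that $q+\dim F\ge1$.

Each form $\beta(t,\cdot)$ with $t\in A$ equals $\sum_i\xi_ix_i(\cdot)$ on $Q$, for some $\xi\in\Xi_{\mathbb C}\times\mathbb C^k$. The combinations with $\xi\in F$ vanish on $B$. Hence
$$\operatorname{rk}\beta_{AB}\le\dim\bigl((\Xi_{\mathbb C}\times\mathbb C^k)+F\bigr)-\dim F=q+k-\dim F.\tag{17}$$

We have $S_0\ge c_0ge^\delta$, $D_0\le2e^\delta/c_0$ and $D_i\le2gT_i$. Lemma 4, the first counting estimate and (10) give
$$(c_0ge^\delta)^q\,e^{|Q|-|B|}\ll(e^\delta/c_0)^{\dim F}\,g^{\operatorname{rk}\Xi}\,e^{|A|-|A^*|}.$$
Using $g\ge1$, $q\ge\operatorname{rk}\Xi$ and (17), we deduce
$$\operatorname{cost}(A,B)-\operatorname{cost}(A^*,Q)\le O(1)-(q+\dim F)\log c_0.$$
The implied constant does not depend on $c_0$. We fix $c_0$ so that the right side is negative, then $c_2$ and $c_1$ as in Step 3. ∎

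### 3.5. Proof of Theorem 3

For short $P$ and $Q$, let $\rho(P,Q)$ be the least cost of a zero block $(A,B)$ with $A\subset P$ and $B\subset Q$. We prove by induction on $\operatorname{rk}P+\operatorname{rk}Q$ that
$$\rho(P,Q)\le\mathcal I(P,Q)+O(1).\tag{18}$$
The induction has depth at most $m+n$, so the constants remain bounded.

Write $\rho=\rho(P,Q)$. If $P$ or $Q$ is zero, then $\rho=0$. We may assume $\rho\ge\mathcal I(P,Q)+c_1$.

We first find a period block $(A,B)$ in $(P,Q)$, with $A$ and $B$ short, such that
$$\operatorname{cost}(A,B)\le\rho,\qquad\operatorname{rk}A_0<\operatorname{rk}P,\qquad\operatorname{rk}B_0<\operatorname{rk}Q,\tag{19}$$
where $A_0,B_0$ are defined as in Lemma 3.

Take a zero block $(A',B')$ of cost $\rho$, with $A'$ and $B'$ short. If $\operatorname{rk}A'<\operatorname{rk}P$ and $\operatorname{rk}B'<\operatorname{rk}Q$, it satisfies (19).

Otherwise, transposing if necessary, we may assume $\operatorname{rk}B'=\operatorname{rk}Q$. Put $A^*=P\cap A'_{\mathbb R}$. Then $(A^*,Q)$ is a zero block of cost at most $\rho$, hence equal to $\rho$. The Proposition gives a period block $(A,B)$ of cost less than $\rho$, and we replace $A$ and $B$ by their cores. By the minimality of $\rho$, this is not a zero block. So $\operatorname{rk}A_0<\operatorname{rk}A$ and $\operatorname{rk}B_0<\operatorname{rk}B$, and (19) holds.

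A zero block in $(A_0,Q)$ is also one in $(P,Q)$, where its cost is larger by $|P|-|A_0|$. The same holds for $(P,B_0)$, with $|Q|-|B_0|$. Thus
$$2\rho\le\rho(A_0,Q)+\rho(P,B_0)+|P|-|A_0|+|Q|-|B_0|.$$
Combining this with $\operatorname{cost}(A,B)\le\rho$ gives
$$\rho+\delta\operatorname{rk}\beta_{AB}\le\rho(A_0,Q)+\rho(P,B_0)+|A|-|A_0|+|B|-|B_0|.$$
By the induction hypothesis and Lemma 3, the right side is at most
$$\mathcal I(A_0,Q)+\mathcal I(P,B_0)+I(\lambda_{AB})+J(\lambda_{AB})+O(1).$$
By Lemma 2, this is at most $\mathcal I(P,Q)+\delta\operatorname{rk}\beta_{AB}+O(1)$. The terms $\delta\operatorname{rk}\beta_{AB}$ cancel, and (18) follows.

Finally take $P=\mathbb Z^m$ and $Q=\mathbb Z^n$, which are short because $T,S\ge1$. A subgroup $A$ of rank $a$ projects injectively on some $a$ coordinates, so $\#A[T]\le(2\lfloor T\rfloor+1)^a$. Hence $|P|-|A|\ge(m-a)\log T$, and similarly on the other side. Every zero block therefore has cost at least
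$$(m-\operatorname{rk}A)\log T+(n-\operatorname{rk}B)\log S\ge f\log Z.$$
By (18), $f\log Z\le\mathcal I(\mathbb Z^m,\mathbb Z^n)+O(1)$. This proves (7). ∎

## References

[1] Amoroso, F.; David, S. – Le problème de Lehmer en dimension supérieure. J. reine angew. Math. **513** (1999), 145–179.

[2] Bertrand, D.; Philippon, P. – Sous-groupes algébriques de groupes algébriques commutatifs. Illinois J. Math. **32** (1988), 263–280.

[3] Betke, U.; Henk, M.; Wills, J. M. – Successive-minima-type inequalities. Discrete Comput. Geom. **9** (1993), 165–175.

[4] Chudnovsky, G. V. – Linear forms in logarithms of rational numbers: an ineffective measure with the best possible exponent. arXiv:2611.30820 (2026).

[5] Laurent, M. – Sur quelques résultats récents de transcendance. Astérisque **198–200** (1991), 209–230.

[6] Liu, J.; Jiang, K.; Zhang, P. – Irrationality exponents of logarithms of positive rational numbers. arXiv:2610.10192 (2026).

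[7] Mahler, K. – On the approximation of logarithms of algebraic numbers. Philos. Trans. Roy. Soc. London Ser. A **245** (1953), 371–398.

[8] Masser, D. W. – On polynomials and exponential polynomials in several complex variables. Invent. Math. **63** (1981), 81–95.

[9] Nesterenko, Yu. V.; Waldschmidt, M. – On the approximation of the values of exponential function and logarithm by algebraic numbers (1996). arXiv:math/0002047.

[10] OpenAI – The irrationality exponent of pi is 2. Preprint (2026), github.com/openai/math.

[11] Philippon, P. – Lemmes de zéros dans les groupes algébriques commutatifs. Bull. Soc. Math. France **114** (1986), 355–383; errata, **115** (1987), 397–398.

[12] Roy, D. – Matrices whose coefficients are linear forms in logarithms. J. Number Theory **41** (1992), 22–47.

[13] Roy, D.; Waldschmidt, M. – Simultaneous approximation and algebraic independence. Ramanujan J. **1** (1997), 379–430.

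[14] Roy, D.; Waldschmidt, M. – Approximation diophantienne et indépendance algébrique de logarithmes. Ann. Sci. École Norm. Sup. (4) **30** (1997), 753–796.

[15] Waldschmidt, M. – Transcendance et exponentielles en plusieurs variables. Invent. Math. **63** (1981), 97–127.

[16] Waldschmidt, M. – On a problem of Mahler concerning the approximation of exponentials and logarithms. Publ. Math. Debrecen **56** (2000); arXiv:math/0001155.

[17] Waldschmidt, M. – *Diophantine Approximation on Linear Algebraic Groups.* Grundlehren der mathematischen Wissenschaften **326**, Springer, 2000.

[18] *Arithmetic Tensor Geometry and the Cost of Sharing Information.* arXiv:2612.21913 (2026).
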